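\documentclass[leqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\di}{\mathrm{DI}(4)}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cj}[1]{{}^{#1}}

\begin{document}

\title{All $2$-compact groups are totally $N$-determined}
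\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every $2$-compact group satisfies M\o ller's LHS condition and is therefore totally $N$-determined. We then replace the maximal torus normalizer pair by a weaker invariant: a $2$-compact group, or a compact Lie group, is determined by its maximal torus normalizer $N$ and the set of reflections that come from its identity component. Finally, we determine when two $2$-compact groups have isomorphic maximal torus normalizers. All coincidences come from the inclusions $\Or(2n)\subset\SO(2n+1)$ and $\SU(3)\rtimes C_2\subset\Gtwo$.
\end{abstract}

\maketitle

\section{Introduction}

Dwyer and Wilkerson \cite{DW94} introduced $p$-compact groups as homotopy theoretic counterparts of compact Lie groups. They are loop spaces $X=\Omega BX$ with finite mod $p$ cohomology and $p$-complete classifying space. Each of them has a maximal torus $T$, a Weyl group $W(X)$, and a maximal torus normalizer $j\colon N\to X$, which is an extension of $W(X)$ by $T$. By analogy with the theorem of Curtis, Wiederhold and Williams \cite{CWW} on connected Lie groups, one asks to what extent $N$ determines $X$. It does so completely when $p$ is odd \cite{AGMV}. For $p=2$ it does so among connected groups, by the work of M\o ller \cite{Mo} and of Andersen and Grodal \cite{AG09}.

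Nonconnected $2$-compact groups behave differently, since $\Or(2n)$ and $\SO(2n+1)$ share their maximal torus normalizer. M\o ller therefore considers the \emph{maximal torus normalizer pair} $(N,N_0)$, where $N_0$ is the maximal torus normalizer of the identity component $X_0$. He calls $X$ \emph{totally $N$-determined} if
\begin{enumerate}
\item the restriction homomorphism $\Aut(X)\to W(X_0)\backslash\Aut(N)$ is injective, and
\item whenever $j'\colon (N,N_0)\to(X',X'_0)$ is a maximal torus normalizer pair for a second $2$-compact group, there are an isomorphism $f\colon X\to X'$ and an automorphism $\alpha$ of $N$, trivial on $\pi_*(BN)$, with $fj\simeq j'\alpha$.
\end{enumerate}
His main theorem \cite[Theorem 1.1]{Mo} establishes this for the $2$-compact groups that are \emph{LHS}. This means that the restriction map
\[
H^1(W(X);\check T)\to H^1(W(X_0);\check T)^{\pi_0(X)}
\]
is surjective, where $\check T$ is the discrete approximation to $T$. He verifies the condition, partly by computer, for the centralizers needed in his induction, and leaves open whether it always holds.

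We remove this hypothesis and then go on to see how much of $N_0$ is needed. Let $R(X)\subset\Aut(\check T)$ be the reflection group by which $W(X_0)$ acts on the torus. This carries less information than $N_0$, because $W(X)$ need not act faithfully. Call $X$ \emph{reduced} if
\begin{itemize}
\item the adjoint form $PX_0=X_0/Z(X_0)$ has no simple factor $\SO(2n+1)$, $n\ge1$, and
\item for each simple factor $\Gtwo$ of $PX_0$, the six reflections of that factor are conjugate in $W(X)$.
\end{itemize}
Recall that $\SO(3)=\PSp(1)$ and $\SO(5)=\PSp(2)$. The second condition can be met because the $2$-compact group $\Gtwo$ has an automorphism that interchanges long and short roots.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item All $2$-compact groups are LHS, and all $2$-compact groups are totally $N$-determined.
\item Two $2$-compact groups $X$ and $X'$ with the same maximal torus normalizer are isomorphic under the maximal torus if and only if $R(X)=R(X')$.
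\item For every $2$-compact group $X$ there is, up to isomorphism, exactly one reduced $2$-compact group $X^\flat$ with $N(X^\flat)\cong N(X)$. Thus $N(X)\cong N(X')$ if and only if $X^\flat\cong (X')^\flat$.
\end{enumerate}
\end{thm}

The identity component of $X^\flat$ is the maximal rank subgroup of $X_0$ obtained as follows. Each factor of type $B_1$ or $B_2$ is replaced by its maximal torus, each factor of type $B_n$, $n\ge3$, by $D_n$, and each factor $\Gtwo$ that violates the second condition by $\SU(3)$.

The proof has two stages. The first is a group theoretic extension theorem (Theorem~\ref{thm:ext}), which extends isomorphisms $N_0\to N_0'$ to automorphisms of $N$ and gives (1) and (2). The obstruction to an extension is concentrated on factors of type $B_n$ with $n$ odd. It vanishes by a parity argument involving all these factors at once. The second stage compares $R(X)$ and $R(X')$ for two reduced groups and gives (3). We use the classification of connected $2$-compact groups throughout. The arguments below involve no machine computation.

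The next two statements are proved, together with Theorem~\ref{thm:main}, in Section~\ref{sec:proofs}.

\begin{cor}\label{cor:conn}
A connected $2$-compact group $X$ is determined by its maximal torus normalizer among all $2$-compact groups, connected or not, if and only if $PX$ has no simple factor $\SO(2n+1)$, $n\geq 1$, or $\Gtwo$.
\end{cor}

\begin{thm}\label{thm:lie}
Let $G$ and $G'$ be compact Lie groups, with arbitrary component groups, and let $\varphi\colon N_G(T)\to N_{G'}(T')$ be an isomorphism of their maximal torus normalizers. Then $\varphi|T$ extends to an isomorphism $G\to G'$ if and only if it carries $W(G_0)\subset\Aut(T)$ to $W(G_0')\subset\Aut(T')$. In particular, every compact Lie group is determined by its maximal torus normalizer pair.
\end{thm}

Among related results, Andersen and Grodal \cite{AG09} classify the $2$-compact groups with identity component $X_0$ and component group $\pi$ by the $\Out(\pi)$-orbits on $[B\pi,B\Aut(BX_0)]$. That description does not say which orbits have isomorphic normalizers or normalizer pairs. The groups $H^1(W;T)$ for connected Lie groups were studied in \cite{HMS}, and the orthogonal groups were treated in \cite{No}. Corollary~\ref{cor:conn} was known for several individual groups; see Vavpeti\v c and Viruel \cite{VV}, who prove it for $\Sp(n)$ and survey the other cases. (Their list includes $\Gtwo$. In view of $\SU(3)\rtimes C_2\subset \Gtwo$, that entry holds only among connected groups.)

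\section{Maximal torus normalizers and root subgroups}\label{sec:norm}

From now on $T$, $N$ and $N_0$ denote discrete approximations, so they are ordinary groups. Homotopy classes of equivalences between the classifying spaces of extended $2$-compact tori correspond to conjugacy classes of isomorphisms between their discrete approximations \cite[Proposition 5.1]{AGMV}. We write $T$ multiplicatively and put
\[
c_g(x)=\cj{g}x=gxg^{-1},\qquad [x,y]=xyx^{-1}y^{-1},\qquad M=C_N(T).
\]
The lattice of $T$ is $L$. For a reflection $\sigma$, let $T_\sigma=\{t\sigma(t)^{-1}\mid t\in T\}$. This is a torus of rank one, and $k_\sigma$ denotes its element of order two.

\subsection{The connected case}
Let $Y$ be a connected $2$-compact group with maximal torus normalizer $j\colon N(Y)\to Y$. An isomorphism $Y\to Y'$ lifts to an isomorphism $N(Y)\to N(Y')$, unique up to conjugacy. Call such lifts \emph{geometric}. We use the following known results.

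\begin{itemize}
\item[(C1)] $Y\cong G\times\di^t$ for a connected compact Lie group $G$ \cite[Theorem 1.1]{Mo}, \cite[Theorem 1.1]{AG09}.
\item[(C2)] Each reflection $\sigma\in W(Y)$ has a \emph{root subgroup} $N_\sigma\subset N(Y)$, an extension of $\gen\sigma$ by $T_\sigma$. The elements of $N_\sigma\setminus T_\sigma$ have a common square $h_\sigma\in\{1,k_\sigma\}$, and $(W(Y),L,\{h_\sigma\})$ is the \emph{root datum} of $Y$. For a Lie group, $N_\sigma$ is the maximal torus normalizer of the subgroup $\SU(2)$ or $\SO(3)$ attached to $\sigma$ \cite{DW05}, \cite[\S3]{AG08}.
\item[(C3)] An isomorphism $N(Y)\to N(Y')$ is geometric if and only if it takes root subgroups to root subgroups. Every isomorphism of root data is induced by a geometric isomorphism, which is unique up to conjugation by the torus. The map $\Out(BY)\to\Out(N(Y))$ is injective \cite[Theorems C and 3.2]{AG08}, \cite[Theorem 1.2]{AG09}.
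\item[(C4)] If $Y$ has no direct factor $\SO(2n+1)$, $n\ge1$, then the Adams--Mahmud map
\[
B\Aut(BY)\xleftarrow{\simeq}B\Aut(Bj)\to B\Aut(BN(Y))
\]
of \cite[Lemma 4.1]{AGMV} is equivalent to the covering map that belongs to the group of geometric outer automorphisms. See \cite[Theorem D and the construction preceding it]{AG08} and \cite[Theorem 1.2]{AG09}.
\end{itemize}
When $BN$ or $BN(Y)$ appears together with $BX$ or $BY$, as in (C4), it is understood to be fibrewise completed.

\subsection{The nonconnected case}

\begin{lemma}\label{lem:geom}
Let $(N,N_0)$ be the maximal torus normalizer pair of $X$. Then $c_g|N_0$ is geometric for every $g\in N$. In particular, $N$ permutes the root subgroups of $X_0$, and each element of $M$ acts on $N_0$ as conjugation by an element of $T$.
\end{lemma}
\begin{proof}
The map $BN\to BX$ is a map of fibrations over $B\pi_0(X)$. Hence $BN_0\to BX_0$ commutes with monodromy up to homotopy, which is the first claim. The rest follows from (C3).
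\end{proof}

\begin{lemma}\label{lem:mark}
If $X$ and $X'$ have the same maximal torus normalizer $N$ and $R(X)=R(X')$, then $X_0$ and $X_0'$ have the same root datum. The same holds for compact Lie groups.
\end{lemma}
\begin{proof}
By symmetry it is enough to show that $h'_\sigma=1$ implies $h_\sigma=1$. If $h'_\sigma=1$, then $X_0'=\SO(2n+1)\times Y_0$ and $\sigma$ is a coordinate sign change in the first factor (Lemma~\ref{lem:so}).

Let $X''$ be the union of the components of $X'$ that meet $M$. Its maximal torus normalizer is $N_0'M$. The fibration $BX_0'\to BX''\to B\pi_0(X'')$ has trivial monodromy by Lemma~\ref{lem:geom} and (C3). It is therefore classified by a map to $B\Aut_1(BX_0')$, where $\Aut_1$ denotes the identity component. We have $\Aut_1(BX_0')\simeq BZ(X_0')$ \cite[1.3]{DWc}, and $\SO(2n+1)$ has trivial center. So $\Aut_1(BY_0)\to\Aut_1(BX_0')$ is an equivalence, and $X''\cong\SO(2n+1)\times Y$ for some $Y$ with identity component $Y_0$. In the Lie case the same splitting holds because $X''$ acts on the centerless group $\SO(2n+1)$ by inner automorphisms.

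It follows that $N_0'M\cong(\Or(2)\wr\Sigma_n)\times N(Y)$. Any $x\in N$ that acts on $T$ as $\sigma$ lies in this group. Its coordinate in the copy of $\Or(2)$ containing $T_\sigma$ is a reflection, so that coordinate of $x^2$ is trivial. Thus $x^2\ne k_\sigma$, and $h_\sigma=1$.
\end{proof}

\begin{lemma}\label{lem:real}
Let $Y$ be a connected $2$-compact group with no direct factor $\SO(2n+1)$. Suppose that $N(Y)$ is normal of $2$-power index in a group $N$ that permutes its root subgroups. Then $(N,N(Y))$ is the maximal torus normalizer pair of a $2$-compact group with identity component $Y$.
\end{lemma}
\begin{proof}
Put $\pi=N/N(Y)$. By (C3) and (C4), the map $B\pi\to B\Aut(BN(Y))$ that classifies $BN\to B\pi$ lifts to $B\Aut(Bj)$. This gives a map of fibrations $BN\to BX$ over $B\pi$ which is $Bj$ on fibres. Since $\pi$ is a finite $2$-group, $X$ is a $2$-compact group, and $T$ is a maximal torus for it. The group $N/T$ acts on $BT$ over $BX$, so we get a homomorphism $N\to N(X)$ over $X$. It is an isomorphism on $N(Y)$ and on the quotient $\pi$, hence an isomorphism.
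\end{proof}

\section{An extension theorem}\label{sec:ext}

In this section $(W,L)$ is the reflection group of a connected $2$-compact group or of a connected compact Lie group. Put $V=L\otimes_{\Z_2}\Q_2$ in the first case and $V=L\otimes_{\Z}\R$ in the second. Let $e\colon V\to T=V/L$ be the projection. Let $N$ be any group that contains $T$ as a normal subgroup and acts on it through $\GL(L)$, and put $M=C_N(T)$.

\begin{defn}
A normal subgroup $N_0\supset T$ of $N$ is \emph{admissible} if $N_0/T$ maps isomorphically onto $W\subset\GL(L)$ and every element of $M$ acts on $N_0$ as conjugation by an element of $T$. An isomorphism $\alpha_0\colon N_0\to N_0'$ of admissible subgroups is \emph{admissible} if it is the identity on $T$ and for each $g\in N$ there is a $t\in T$ with $c_g\alpha_0c_g^{-1}=c_t\alpha_0$.
\end{defn}

\begin{thm}\label{thm:ext}
Every admissible isomorphism $\alpha_0\colon N_0\to N_0'$ extends to an automorphism of $N$. If $N_0=N_0'$, the extension can be chosen to induce the identity on $N/T$.
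\end{thm}

Composites of admissible isomorphisms are admissible. An automorphism $\varphi$ of $N$ that is the identity on $T$ satisfies $\varphi(g)\in Mg$, so its restriction to an admissible subgroup is admissible. In proving the theorem we may therefore replace $\alpha_0$ by $\varphi^{-1}\alpha_0$ for any such $\varphi$, provided $\varphi$ induces the identity on $N/T$ when $N_0=N_0'$.

\subsection{Involutions attached to reflections}
Let $\sigma\in W$ be a reflection, with lifts $x\in N_0$ and $x'\in N_0'$. For $m\in M$ put
\[
\partial_\sigma(m)=[m,x],\qquad \partial'_\sigma(m)=[m,x'].
\]
If $m$ acts on $N_0$ as $c_t$, then $\partial_\sigma(m)=t\sigma(t)^{-1}$, and similarly for $\partial_\sigma'$. Hence $\partial_\sigma$ and $\partial_\sigma'$ are homomorphisms $M\to T_\sigma$, independent of the lifts and compatible with conjugation in $N$. They agree on $T$, and on $T_\sigma$ they are the squaring map.

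The element $d_\sigma=\alpha_0(x)x^{-1}$ lies in $M$ and is independent of $x$. Put
\[
I_\sigma=\{m\in T_\sigma d_\sigma\mid m^2=1\}.
\]

\begin{lemma}\label{lem:I}
The set $I_\sigma$ has the form $\{m_\sigma,k_\sigma m_\sigma\}$, where $\partial_\sigma(m_\sigma)=\partial'_\sigma(m_\sigma)=1$. Moreover $\cj{g}I_\sigma=I_{\cj{g}\sigma}$ for all $g\in N$.
\end{lemma}
\begin{proof}
Let $m=td_\sigma$ with $t\in T_\sigma$. Then $(mx)^2=(t\alpha_0(x))^2=\alpha_0(x^2)=x^2$. Since $\cj{x}m=\partial_\sigma(m)^{-1}m$, this says that $m^2=\partial_\sigma(m)$. Squaring on $T_\sigma$ is onto with kernel $\gen{k_\sigma}$, so $I_\sigma$ has the stated form. As $m_\sigma$ commutes with $x$, it commutes with $m_\sigma x\in N_0'$. Finally, replacing $\alpha_0$ by $c_t\alpha_0$ multiplies $d_\sigma$ by $\partial_\sigma(t)\in T_\sigma$. Admissibility therefore implies that $N$ permutes the cosets $T_\sigma d_\sigma$.
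\end{proof}

Choose $m_\sigma\in I_\sigma$ for each $\sigma$, and define $\gamma(\tau,\sigma)\in\{0,1\}$ by
\[
\partial'_\tau(m_\sigma)=k_\tau^{\gamma(\tau,\sigma)}.
\]
Then $\gamma(\sigma,\sigma)=0$.

\begin{lemma}\label{lem:comm}
Let $\sigma\ne\tau$ be commuting reflections. Then $\gamma(\tau,\sigma)=0$ unless $k_\sigma=k_\tau$, and
\[
[m_\sigma,m_\tau]=k_\sigma^{\gamma(\sigma,\tau)}k_\tau^{\gamma(\tau,\sigma)}.
\]
\end{lemma}
\begin{proof}
A lift of $\tau$ preserves $I_\sigma$, so $\partial'_\tau(m_\sigma)\in\gen{k_\sigma}$. This is the first claim.

Choose lifts $x_\sigma,x_\tau\in N_0$ and put $x'_\sigma=m_\sigma x_\sigma$ and $x'_\tau=m_\tau x_\tau$. Then $x'_\sigma=\alpha_0(tx_\sigma)$ and $x'_\tau=\alpha_0(t'x_\tau)$ with $t\in T_\sigma$ and $t'\in T_\tau$. Since $\tau$ fixes $t$, $\sigma$ fixes $t'$, and $[x_\sigma,x_\tau]\in T$, we get $[x'_\sigma,x'_\tau]=[x_\sigma,x_\tau]$. Now compare
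\[
x_\sigma x_\tau=m_\sigma m_\tau\,\partial'_\sigma(m_\tau)\,x'_\sigma x'_\tau
\quad\text{and}\quad
x_\tau x_\sigma=m_\tau m_\sigma\,\partial'_\tau(m_\sigma)\,x'_\tau x'_\sigma .\qedhere
\]
\end{proof}

\subsection{Reduction to the $B$-family}\label{sec:red}
In \S\ref{sec:red} and \S\ref{sec:B} we assume either that we are in the Lie case, or that $W$ has no factor of type $\Gtwo$ or $\di$. In the latter case $(W,L)$ has an integral form by (C1), and we fix one.

Let $\pm a_\sigma$ be the primitive integral vectors negated by $\sigma$, and write $\sigma(v)=v-\beta_\sigma(v)a_\sigma$. The $\pm\beta_\sigma$ form a root system $\Phi$ with coroots $\pm a_\sigma$. In these two subsections, types refer to $\Phi$. We have
\[
k_\sigma=e(a_\sigma/2),\qquad \partial_\sigma(e(v))=e(\beta_\sigma(v)a_\sigma).
\]
If $m_\sigma$ acts on $N_0'$ as $e(v)$ does, then $\gamma(\tau,\sigma)\equiv2\beta_\tau(v) \bmod 2$. So $\gamma(\tau,\sigma)$ is additive modulo $2$ in the root $\beta_\tau$.

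Fix a base of $\Phi$, with set of simple reflections $S$ and fundamental coweights $\omega_s$ in the span of the coroots. Put $y_s=e(\omega_s/2)$. For $r,s\in S$,
\begin{equation}\label{eq:y}
\partial'_s(y_s)=k_s,\qquad \partial'_r(y_s)=1\quad(r\neq s).
\end{equation}
The group $N$ acts on $\Phi$; in the $2$-adic case this is Lemma~\ref{lem:U}. Following de Siebenthal \cite{dS}, we consider the stabilizer $N^+$ of the base. We have
\[
N=N_0N^+=N_0'N^+,\qquad N_0\cap N^+=N_0'\cap N^+=T,\qquad M\subset N^+ .
\]
Write $s\mapsto bs$ for the action of $b\in N^+$ on $S$. Then $\cj{b}y_s=y_{bs}^u$, where $u=1$ in the Lie case and $u\in1+4\Z_2$ otherwise. In particular, $\cj{b}y_s=y_{bs}$ whenever $y_s^4=1$.

The element $k_s$ lies in $T^W$ if and only if all the integers $\beta_r(a_s)$ are even. This happens exactly when $s$ is the short node of a component of type $B_n$, $n\ge1$, where $B_1=A_1$. Number the nodes $s_1,\dots,s_n$ of such a component in the usual way. The simple coroots are $e_1-e_2,\dots,e_{n-1}-e_n,2e_n$, and $\omega_{s_i}=e_1+\dots+e_i$. Therefore
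\begin{equation}\label{eq:B}
y_{s_i}^2=k_{s_n}^{\,i}.
\end{equation}
Let $S'=\{s\in S\mid y_s^2=1\}$, and let $S''$ be the set of short nodes of the components of type $B_n$ with $n$ odd. These sets are disjoint and $N^+$-invariant, and $y_s^2=k_s$ for $s\in S''$.

\begin{lemma}\label{lem:dynkin}
If $s\in S\setminus(S'\cup S'')$, then every $b\in N^+$ that fixes $s$ also fixes $m_s$.
\end{lemma}
\begin{proof}
Suppose that $bs=s$ and $\cj{b}m_s=k_sm_s$. Applying $\partial_r'$ gives
\begin{equation}\label{eq:par}
\gamma(b^{-1}r,s)\equiv\gamma(r,s)+\beta_r(a_s)\pmod 2\qquad(r\in S).
\end{equation}
If all $\beta_r(a_s)$ are even, then $s\in S'\cup S''$ by \eqref{eq:B}.

Otherwise \eqref{eq:par} shows that $b$ moves a neighbour of $s$. The component of $s$ then has a nontrivial diagram automorphism, so it is simply laced. By \eqref{eq:par} again, all $b$-orbits of neighbours of $s$ have even length. So $s$ has exactly two neighbours $r$ and $r'$, and $b$ interchanges them. This means that $s$ is the middle node of a component $A_{2l-1}$ with $l\ge2$, and $\gamma(r,s)+\gamma(r',s)=1$.

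The reflection $\tau$ with root $\beta_r+\beta_s+\beta_{r'}$ commutes with $s$, and $\gamma(\tau,s)=1$ by additivity. By Lemma~\ref{lem:comm}, $k_\tau=k_s$, that is, $(a_r+a_{r'})/2\in L$. If $l\ge3$, the root of the other neighbour of $r$ takes the value $-1/2$ on this vector, which is impossible. So $l=2$. Then $\omega_s=a_s+(a_r+a_{r'})/2\in L$, and $s\in S'$.
\end{proof}

By Lemma~\ref{lem:dynkin} we can choose the $m_s$ so that $\cj{b}m_s=m_{bs}$ for all $b\in N^+$ and all $s\notin S'\cup S''$. The map $(\partial_s)\colon T\to\prod_{s\in S}T_s$ is onto, because the simple roots are linearly independent. After replacing $\alpha_0$ by some $c_t\alpha_0$, we may therefore assume that
\[
d_s=m_s\qquad(s\in S).
\]
Define $\chi_s(b)\in\{0,1\}$ by
\[
\cj{b}m_s=k_{bs}^{\chi_{bs}(b)}m_{bs}\qquad(b\in N^+,\ s\in S).
\]
Then $\chi_s=0$ for $s\notin S'\cup S''$, every $\chi_s$ vanishes on $T$, and
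\begin{equation}\label{eq:chi}
\chi_s(bb')\equiv\chi_s(b)+\chi_{b^{-1}s}(b')\pmod2 .
\end{equation}

\begin{exmp}
The functions $\chi_s$ cannot always be made to vanish. Let $b$ interchange the last two factors of $\SU(2)^3/\gen{(-1,-1,-1)}$, and form the semidirect product with $\gen b$. Let $\alpha_0$ be given by the homomorphism $W\to T^W$ with $s_1\mapsto k_{s_2}$ and $s_2,s_3\mapsto1$. Since $\cj{b}k_{s_2}=k_{s_3}=k_{s_1}k_{s_2}$, the automorphism $\alpha_0$ is admissible and $b$ interchanges the two elements of $I_{s_1}$.
\end{exmp}

\subsection{The $B$-family}\label{sec:B}
Let $K=\{k_s\mid s\in S''\}\subset T^W$. For $k\in K$ and $b\in N^+$ put
\[
S(k)=\{s\in S''\mid k_s=k\},\qquad \nu_k(b)=\sum_{s\in S(k)}\chi_s(b)\in\Z,\qquad bk=\cj{b}k .
\]
The next lemma is the main point of the proof.

\begin{lemma}\label{lem:z}
There are commuting elements $z_k\in M$, $k\in K$, such that
\[
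z_k^2=1,\qquad \partial'_r(z_k)=1\quad(r\in S),\qquad \cj{b}z_k=(bk)^{\nu_{bk}(b)}z_{bk}\quad(b\in N^+).
\]
\end{lemma}
\begin{proof}
Let $s\in S(k)$. We claim that $\gamma(r,s)=1$ implies $r\in S'\cup S(k)$. If $r$ is the neighbour of $s$, then $r\in S'$ by \eqref{eq:B}. Otherwise $k_r=k\in T^W$ by Lemma~\ref{lem:comm}. Then $r$ is the short node of some $B_n$, and it lies in $S'$ for even $n$ and in $S(k)$ for odd $n$.

Since $k_s\in T^W$, the number $\gamma(r,s)$ does not depend on the choice of $m_s\in I_s$. Hence $\gamma(br,bs)=\gamma(r,s)$. Put
\[
q_s=m_s\prod_{r\in S}y_r^{\gamma(r,s)} .
\]
By \eqref{eq:y}, $\partial_r'(q_s)=1$ for all $r\in S$. By the claim,
\[
\cj{b}q_s=(bk)^{\chi_{bs}(b)}q_{bs},\qquad q_s^2=k^{\sum_{r\in S(k)}\gamma(r,s)}.
\]
By Lemma~\ref{lem:comm},
\[
[q_r,q_s]=k^{\gamma(r,s)+\gamma(s,r)}\qquad(r,s\in S(k)),
\]
while $q_r$ and $q_s$ commute if $k_r\ne k_s$.

Order $S(k)$ and define
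\[
z_k=k^{\sum_{r<s}\gamma(r,s)}\prod_{s\in S(k)}q_s ,
\]
where the sum is over pairs in $S(k)$ and the product is taken in increasing order. Interchanging two consecutive elements $r,s$ of the ordering multiplies each of the two factors by $k^{\gamma(r,s)+\gamma(s,r)}$. So $z_k$ is independent of the ordering, and the formula for $\cj{b}z_k$ follows. Finally,
\[
z_k^2=\prod_sq_s^2\prod_{r<s}[q_r,q_s]=k^{2\sum_{r\ne s}\gamma(r,s)}=1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext} under the assumption of \S\ref{sec:red}]
The group $A$ generated by $T$ and the $z_k$ is an abelian normal subgroup of $N^+$. Define $f\colon N^+\to A$ by
\[
f(b)=y(b)z(b),\qquad
y(b)=\prod_{s\in S}y_s^{\chi_s(b)},\qquad
z(b)=\prod_{k\in K}z_k^{\nu_k(b)}k^{\binom{\nu_k(b)}2}.
\]
Then $f$ is trivial on $T$, and
\begin{equation}\label{eq:df}
\partial'_r(f(b))=k_r^{\chi_r(b)}\qquad(r\in S).
\end{equation}

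We check that $f$ is a crossed homomorphism. Given $b,b'\in N^+$, let $i_k$ be the number of $s\in S(k)$ with $\chi_s(b)=\chi_{b^{-1}s}(b')=1$. By \eqref{eq:chi},
\[
y(b)\cdot\cj{b}y(b')=y(bb')\prod_kk^{i_k}.
\]
Fix $k$ and put $n=\nu_k(b)$ and $n'=\nu_{b^{-1}k}(b')$, so that $\nu_k(bb')=n+n'-2i_k$. By Lemma~\ref{lem:z}, the factor of $z(b)\cdot\cj{b}z(b')$ indexed by $k$ is
\[
z_k^{n+n'}k^{\binom n2+nn'+\binom{n'}2}=z_k^{n+n'}k^{\binom{n+n'}2}
=z_k^{\nu_k(bb')}k^{\binom{\nu_k(bb')}2}k^{i_k}.
\]
The two error terms $\prod_k k^{i_k}$ cancel, so $f(bb')=f(b)\cdot\cj{b}f(b')$.

Thus $\alpha^+(b)=f(b)b$ is an endomorphism of $N^+$. It is the identity on $T$ and induces the identity on $N^+/A$. Since the $z_k$ commute, all the numbers $\nu_{k'}(z_k)$ are even, so $f(z_k)\in T$. Hence $\alpha^+$ also induces the identity on $A/T$, and it is an automorphism.

Let $x\in N_0$ be a lift of $s\in S$, let $b\in N^+$, and put $r=bs$. Then
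\[
\cj{b}\alpha_0(x)=\cj{b}m_s\cdot\cj{b}x=k_r^{\chi_r(b)}\alpha_0(\cj{b}x).
\]
Conjugating by $f(b)$ and using \eqref{eq:df}, we get $\cj{\alpha^+(b)}\alpha_0(x)=\alpha_0(\cj{b}x)$. This identity also holds for $x\in T$, hence for all $x\in N_0$. Therefore
\[
\alpha(xb)=\alpha_0(x)\alpha^+(b)\qquad(x\in N_0,\ b\in N^+)
\]
is a well-defined endomorphism of $N$. It maps $N_0$ isomorphically to $N_0'$, and $N/N_0=N^+/T$ isomorphically to $N/N_0'=N^+/T$. So it is an automorphism.

If $N_0=N_0'$, then all $m_s$ lie in $N_0\cap M=T$. Hence $A=T$, and $\alpha$ induces the identity on $N/T$.
\end{proof}

\subsection{The exceptional factors $\Gtwo$ and $\di$}
The sign cocycle $\eta$ below is the one that underlies the reflection extension of Dwyer and Wilkerson \cite{DW05}.

\begin{proof}[Proof of Theorem~\ref{thm:ext} in general]
Only the $2$-adic case remains. Write $W=W_1\times W_2$ and $T=T_1\times T_2$ as in Lemma~\ref{lem:split}, with $W_2$ the product of the factors of type $\Gtwo$ and $\di$. Let $N_1$ be the preimage of $W_1$ in $N_0$. The case already proved applies to $(W_1,L)$ and shows that $\alpha_0|N_1$ extends to $N$. We may therefore assume that $\alpha_0$ is the identity on $N_1$.

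The group $W=N_0/T$ acts on $M$. Since $M=T\cdot C_N(N_0)$ and $T_2^{W_2}=1$, there is an $N$-invariant decomposition $M=T_2\times M^{W_2}$. For a reflection $\sigma\in W_2$ we have $T_\sigma\subset T_2$, so all elements of $T_\sigma d_\sigma$ have the same component $p_\sigma\in M^{W_2}$. By Lemma~\ref{lem:I}, $p_\sigma^2=1$ and $\cj{g}p_\sigma=p_{\cj{g}\sigma}$. Hence $p_\sigma$ commutes with $M$ and with $N_1$. Being fixed by $W_2$, it commutes with all of $N_0$.

For each reflection $\sigma\in W_2$ choose a generator $a_\sigma$ of $\ker(1+\sigma\colon L\to L)$. Define $\eta_\sigma(g)\in\Z/2$ by
\[
ga_\sigma\in(-1)^{\eta_{\cj{g}\sigma}(g)}(1+4\Z_2)\,a_{\cj{g}\sigma}\qquad(g\in N).
\]
Then $p(g)=\prod_\sigma p_\sigma^{\eta_\sigma(g)}$ is a crossed homomorphism from $N$ to the center of $M$, trivial on $M$ and on $N_1$. So $\varphi(g)=p(g)g$ is an automorphism of $N$. If $N_0=N_0'$, then $p_\sigma\in T$ and $\varphi$ induces the identity on $N/T$.

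Let $x\in N_0$ be a lift of a reflection $\tau\in W_2$. Then $\eta_\tau(x)=1$, and $\eta_\sigma(x)=0$ for every other $\sigma$ that commutes with $\tau$. The remaining reflections come in pairs $\{\sigma,\tau\sigma\tau\}$, on which both $\eta_\sigma(x)$ and $p_\sigma$ are constant. Hence $p(x)=p_\tau$, and $\varphi^{-1}\alpha_0(x)\in T_2x$.

Thus $\varphi^{-1}\alpha_0$ is the automorphism of $N_0$ given by a crossed homomorphism $\delta\colon W\to T_2$. The class of $\delta$ is $N$-invariant by admissibility. As $T_2^W=1$, the five-term exact sequence shows that $H^1(N/T;T_2)\to H^1(W;T_2)^N$ is an isomorphism. Principal crossed homomorphisms always extend, so $\delta$ itself extends to $N/T$. This gives an extension of $\varphi^{-1}\alpha_0$ that induces the identity on $N/T$.
\end{proof}

\section{Reduced $2$-compact groups}\label{sec:reduced}

Let $\overline W$ be the image of $N$ in $\GL(L)$. If $N$ is the maximal torus normalizer of $X$, then $R(X)$ is a normal reflection subgroup of $2$-power index in $\overline W$.

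\subsection{Existence}

\begin{prop}\label{prop:exist}
For every $2$-compact group $X$ there is a reduced $2$-compact group $X^\flat$ with the same maximal torus normalizer. If $X$ is not reduced, then $X^\flat$ has more components than $X$.
\end{prop}
\begin{proof}
Consider a $\overline W$-orbit of factors $\Gtwo$ in which the six reflections of a factor are not all conjugate. The reflections of these factors form two $\overline W$-classes, and we select one class for each such orbit. The $2$-compact group $\Gtwo$ has an automorphism interchanging long and short roots \cite[Chapter 7]{Mo}. So we may choose the isomorphism $X_0\cong G\times\di^t$ of (C1) in such a way that the selected reflections belong to long roots.

From the root system of $G$ delete the short roots of these factors $\Gtwo$, the short roots of the factors of type $B_n$, $n\ge3$, and all roots of the factors of type $B_1$ and $B_2$. What remains is a closed subsystem. Let $G^\flat\subset G$ be the corresponding connected subgroup of maximal rank, and put $Y=G^\flat\times\di^t$.

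The group $W(Y)$ is normal of $2$-power index in $\overline W$, and $N(Y)$ is its preimage in $N_0$. The root subgroups of $Y$ are among those of $X_0$, so $N$ permutes them by Lemma~\ref{lem:geom}. Lemma~\ref{lem:real} gives a $2$-compact group $X^\flat$ with pair $(N,N(Y))$. It is reduced by construction, and $N(Y)\neq N_0$ if $X$ is not reduced.
\end{proof}

\subsection{The $C$- and $D$-families}
For $X=\Sp(n)$, the following lemma is due to Vavpeti\v c and Viruel \cite[\S3]{VV}.

\begin{lemma}\label{lem:CD}
Let $X$ and $X'$ have the same maximal torus normalizer, and suppose that $PX_0$ has a factor $\PSp(n)$, $n\ge3$. Then the subgroup $W(D_n)\subset W(\PSp(n))$ is not an irreducible factor of $R(X')$.
\end{lemma}
\begin{proof}
Suppose that it is. Let $\sigma$ and $\tau$ be the reflections in $e_1-e_2$ and $e_1+e_2$. Choose $g\in N_0$ with image $\diag(1,\mathbf j,1,\dots,1)$ in $N(\PSp(n))$, so that $\cj{g}\sigma=\tau$. In $X_0'$ the roots of $\sigma$ and $\tau$ are orthogonal roots of a simply laced factor, so the root subgroups $N'_\sigma$ and $N'_\tau$ commute. By Lemma~\ref{lem:geom}, any $x'\in N'_\sigma\setminus T$ therefore commutes with $\cj{g}x'$.

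Since $M=T\cdot C_N(N_0)$, we can write $x'=cx$ with $c\in C_N(N_0)$ and $x\in N_0$ a lift of $\sigma$. Then $[x,\cj{g}x]=[x',\cj{g}x']=1$. The images of $x$ and $\cj{g}x$ in $\PSp(n)$ are represented by matrices
\[
\begin{pmatrix}0&u\\ v&0\end{pmatrix}\oplus z
\qquad\text{and}\qquad
\begin{pmatrix}0&-u\mathbf j\\ \mathbf jv&0\end{pmatrix}\oplus z,
\]
where $u,v$ are complex units and $z$ is diagonal of size $n-2\geq1$. The two products of these matrices have the same lower block $z^2$ but opposite first entries $\pm u\mathbf jv$. So the images do not commute in $\PSp(n)$, a contradiction.
\end{proof}

\subsection{The two subgroups of type $A_2$ in $W(\Gtwo)$}

\begin{prop}\label{prop:unique}
Let $X$ and $X'$ be reduced $2$-compact groups with the same maximal torus normalizer $N$. Then $N$ has an automorphism whose restriction to $T$ conjugates $R(X)$ to $R(X')$.
\end{prop}
\begin{proof}
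Put $R=R(X)$ and $R'=R(X')$, and let $F_i$ be the irreducible factors of the reflection group $RR'$. Each $F_i$ is a Weyl group or $W(\di)$ \cite{CE}. We have $R=\prod R_i$ and $R'=\prod R_i'$, where $R_i$ and $R_i'$ are normal reflection subgroups of $2$-power index in $F_i=R_iR_i'$.

Neither $R$ nor $R'$ has a factor of type $A_1$ or $B_2$. Hence no $F_i$ is a $2$-group, and both $R_i$ and $R_i'$ contain a conjugacy class of reflections of $F_i$. There is only one such class unless $F_i$ has type $B_n$, $F_4$ or $G_2$. In type $F_4$ each class generates a subgroup of index $6$. In type $B_n$, $n\ge3$, the sign changes generate a subgroup of index $n!$. So if $R_i\ne R_i'$, then, up to interchanging $X$ and $X'$, one of the following holds:
\begin{itemize}
\item[(a)] $R_i=W(B_n)$ and $R_i'=W(D_n)$, $n\ge3$;
\item[(b)] $R_i=W(G_2)$ and $R_i'$ has type $A_2$;
\item[(c)] $R_i$ and $R_i'$ are the two subgroups of type $A_2$ in $F_i=W(G_2)$.
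\end{itemize}
In case (a) the corresponding factor of $PX_0$ is $\PSp(n)$, as $X$ is reduced. This contradicts Lemma~\ref{lem:CD}. In case (b) the normal subgroup $R'$ of $\overline W$ contains exactly three of the six reflections, so $X$ is not reduced. Thus only (c) occurs. Let $\Omega$ be the set of indices of this kind. It is permuted by $N$.

For $i\in\Omega$, let $Q_i\subset R_i$ be the subgroup of order three. The preimage of $\prod_{\Omega} Q_i$ in $N_0$ is normal in $N$. Since $T$ is a $2$-torsion group, this preimage has the form $T\rtimes Q$, with the complement $Q\cong\prod Q_i$ unique up to $T$-conjugacy. The idempotents of $\Z_2[Q]$ give $T=T_\Omega\times T^Q$, where $T_\Omega=\prod_{\Omega}T_i$ and $T_i$ is the rank two torus of $F_i$. The Frattini argument now gives
\[
N=T_\Omega\rtimes H,\qquad H=N_N(Q).
\]

Let $\sigma$ be a reflection of $F_i$, $i\in\Omega$. It belongs to exactly one of $X_0$ and $X_0'$, where it has a root subgroup. The image of this root subgroup under $N\to H$ is generated by an involution $x_\sigma$. By Lemma~\ref{lem:geom}, $\cj{h}x_\sigma=x_{\cj{h}\sigma}$ for $h\in H$.

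For a reflection $\sigma\in R_i$, let $\bar\sigma\in R_i'$ be the reflection that commutes with $\sigma$. Then $\varepsilon_i=x_\sigma x_{\bar\sigma}$ is an involution that inverts $T_i$ and fixes the other factors of $T$. It normalizes $Q$, and $Q$ acts faithfully on $T$, so it centralizes $Q$. As $Q_i$ permutes the three choices of $\sigma$ transitively, $\varepsilon_i$ is independent of $\sigma$. It follows that $\cj{h}\varepsilon_i=\varepsilon_{hi}$ for $h\in H$. In particular, the $\varepsilon_i$ commute.

Choose generators $g_i$ of $Q_i$. For $h\in H$, let $\theta(h)$ be the product of those $\varepsilon_{hi}$ for which $\cj{h}g_i=g_{hi}^{-1}$. This is a crossed homomorphism, trivial on all $\varepsilon_i$ and on $T^Q$. So $h\mapsto\theta(h)h$ is an automorphism of $H$.

Let $\lambda$ be the endomorphism of $T_\Omega$ that is $g_i-g_i^{-1}$ on the lattice of $T_i$. It is an automorphism, since $\lambda^2=-3$, and $\lambda h=\theta(h)h\lambda$ as operators on $T_\Omega$. Therefore
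\[
th\mapsto\lambda(t)\theta(h)h\qquad(t\in T_\Omega,\ h\in H)
\]
is an automorphism of $N$. Its restriction $\lambda\times1$ to $T$ conjugates $\sigma$ to $\bar\sigma$ for $\sigma\in R_i$, $i\in\Omega$, and commutes with $R_i=R_i'$ for $i\notin\Omega$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Put $W_0=W(X_0)$, and let $\delta\colon W_0\to T$ be a crossed homomorphism whose class is $\pi_0(X)$-invariant. We apply Theorem~\ref{thm:ext} to the split extension $T\rtimes W(X)$. The kernel of the action of $W(X)$ on $T$ is a normal subgroup that meets the normal subgroup $W_0$ trivially, so it commutes with $W_0$. Hence $T\rtimes W_0$ is admissible. The invariance of the class of $\delta$ says that the automorphism $tw\mapsto t\delta(w)w$ of $T\rtimes W_0$ is admissible.

This automorphism therefore extends to an automorphism of $T\rtimes W(X)$ that induces the identity on $T$ and on $W(X)$. Equivalently, $\delta$ extends to a crossed homomorphism on $W(X)$. So $X$ is LHS. By \cite[Theorem 1.1(3)]{Mo}, every LHS $2$-compact group is totally $N$-determined.

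(2) An isomorphism $X\to X'$ under the maximal torus gives one between the identity components, so it forces $R(X)=R(X')$.

Conversely, suppose that $j\colon N\to X$ and $j'\colon N\to X'$ are maximal torus normalizers and that $R(X)=R(X')$. Let $N_0,N_0'\subset N$ belong to $X_0,X_0'$. They are admissible by Lemma~\ref{lem:geom}. By Lemma~\ref{lem:mark} and (C3), there is a geometric isomorphism $\alpha_0\colon N_0\to N_0'$ that is the identity on $T$. For $g\in N$, the isomorphism $c_g\alpha_0c_g^{-1}$ has the same two properties, so it equals $c_t\alpha_0$ for some $t\in T$.

Thus $\alpha_0$ is admissible, and Theorem~\ref{thm:ext} extends it to an automorphism $\alpha$ of $N$. Now $j'\alpha$ makes $(N,N_0)$ a maximal torus normalizer pair for $X'$, and $j'\alpha|T=j'|T$. By (1), $X$ and $X'$ are isomorphic under the maximal torus.

(3) Existence is Proposition~\ref{prop:exist}. Let $X$ and $X'$ be reduced with the same maximal torus normalizer. By Proposition~\ref{prop:unique}, we can compose $j$ with an automorphism of $N$ so that $R(X)=R(X')$. Then $X\cong X'$ by (2).
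\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conn}]
For connected $X$, the condition on $PX$ says that $X$ is reduced. If it fails, then $X^\flat$ is a nonconnected group with the same maximal torus normalizer. If it holds and $N(X')\cong N(X)$, then $(X')^\flat\cong X$ is connected. By Proposition~\ref{prop:exist}, $X'$ is then reduced, so $X'\cong X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
The condition is clearly necessary. Assume that it holds, and use $\varphi$ to identify both normalizers with one group $N$. By Lemma~\ref{lem:mark}, $G_0$ and $G_0'$ have the same root datum. So there is an isomorphism $f_0\colon G_0\to G_0'$ that is the identity on $T$. Also, an automorphism of $G_0$ or $G_0'$ that fixes $T$ pointwise is conjugation by an element of $T$ \cite[\S4, nos.\ 9--10]{Bo}. It follows that $N_0$, $N_0'$ and $f_0|N_0$ are admissible. By Theorem~\ref{thm:ext}, $f_0|N_0$ extends to an automorphism $\alpha$ of $N$.

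For $g\in N$, the automorphism $f_0c_gf_0^{-1}c_{\alpha(g)}^{-1}$ of $G_0'$ fixes $N_0'$ pointwise. It is therefore conjugation by an element of $T^{W(G_0')}=Z(G_0')\times D$ (Lemma~\ref{lem:so}), and hence by a unique $\delta(g)\in D$. By uniqueness, $\delta$ is trivial on $N_0$ and $g\mapsto\delta(g)\alpha(g)$ is a homomorphism. Since $G=G_0N$ and $G_0\cap N=N_0$, the formula
\[
xg\mapsto f_0(x)\delta(g)\alpha(g)\qquad(x\in G_0,\ g\in N)
\]
defines a homomorphism $G\to G'$. It is an isomorphism on identity components and on component groups.
\end{proof}

\section{Miscellaneous}\label{sec:misc}

We collect three elementary facts about reflection groups that were used above.

\begin{lemma}\label{lem:split}
Let $(W,L)$ be the reflection group of a connected $2$-compact group. Let $W_2$ be the product of the factors of $W$ of type $\Gtwo$ and $\di$, and let $W_1$ be the product of the others. Then $(W,T)=(W_1,T_1)\times(W_2,T_2)$ with $T_2^{W_2}=1$. This decomposition is invariant under $N_{\GL(L)}(W)$.
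\end{lemma}
\begin{proof}
The Lie group $\Gtwo$ is simply connected and centerless, so the decomposition exists by (C1). We have $T^W=1$ for $\Gtwo$ and for $\di$ \cite[Chapter 7]{Mo}. Invariance holds because $T_1=T^{W_2}$ and $T_2$ is generated by the $T_\sigma$ with $\sigma\in W_2$.
\end{proof}

\begin{lemma}\label{lem:U}
In the $2$-adic situation of \S\ref{sec:red}, let $g\in N_{\GL(L)}(W)$. There is a unique automorphism $\bar g$ of the coroot system such that, on the span of each irreducible component, $g=u\bar g$ for some $u\in1+4\Z_2$. The map $g\mapsto\bar g$ is a homomorphism that is the identity on $W$.
\end{lemma}
\begin{proof}
The coroots are primitive in $L$, and $\Z_2^\times=\{\pm1\}\times(1+4\Z_2)$. So for each coroot $a$ we can write $ga=u_a\bar a$ in a unique way, with $\bar a$ a coroot and $u_a\in1+4\Z_2$. Let $a,b$ be nonorthogonal coroots, and let $\beta,\bar\beta$ be the roots of $a,\bar a$. Then $\bar\beta(\bar b)=u_au_b^{-1}\beta(b)$. Both Cartan integers lie in $\{\pm1,\pm2\}$, since there is no component $G_2$. Hence $u_a=u_b$. So $u_a$ is constant on components, and $a\mapsto\bar a$ is linear. The last claim follows from uniqueness.
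\end{proof}

\begin{lemma}\label{lem:so}
Let $Y$ be a connected compact Lie group or a connected $2$-compact group. If $h_\sigma=1$, then $\sigma$ is a coordinate sign change in a direct factor $\SO(2n+1)$ of $Y$. In the Lie case, $T^W=Z(Y)\times D$ for a subgroup $D$ that is invariant under all automorphisms of $Y$ preserving $T$.
\end{lemma}
\begin{proof}
The condition $h_\sigma=1$ means that the coroot of $Y$ belonging to $\sigma$ lies in $2L$. This does not happen in $\di$, whose reflections act nontrivially on $L/2L$. By (C1) we may thus assume that $Y$ is a Lie group. All roots take even values on this coroot, so $\sigma$ belongs to a short root in a component of type $B_n$, $n\ge1$. The coroots of the short roots are $\pm2e_i$. Hence $L$ contains the coweight lattice $\bigoplus\Z e_i$ of the component. The corresponding simple subgroup is then the centerless group $\SO(2n+1)$, and it is a direct factor.

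Write $Y=Y_1\times Y_2$, where $Y_2$ is the product of all such factors. In $Y_1$ all coroots are primitive, so each reflection fixes exactly the kernel of its root. Therefore $T(Y_1)^{W(Y_1)}=Z(Y_1)=Z(Y)$. Take $D=T(Y_2)^{W(Y_2)}$.
\end{proof}

\end{document}
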